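# Büchi Automata can have Even Smaller Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-word delayed simulation, due to Clemente, has been the coarsest forward simulation preorder known to be sound for quotienting Büchi automata. We define *periodic delayed simulation*, which imposes the delayed winning condition only on words of the form $v^\omega$. It is sound, its quotients can be smaller by an arbitrarily large factor, and it is still PSPACE-complete.

We then determine how far one can go. Periodic simulation is the coarsest sound precongruence which contains delayed simulation and is closed under inverse morphisms. Without closure under morphisms there is no coarsest one. We describe all maximal sound precongruences above fixed-word simulation, and exhibit one which is PSPACE-complete.

The method also gives sound polynomial-time preorders strictly coarser than delayed, delayed proxy and backward direct simulation.

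## 1 Introduction

Finding a smallest nondeterministic automaton for a language is PSPACE-hard [10]. A standard substitute is *quotienting*, in which states that are equivalent under some preorder are merged. The preorder is *good for quotienting* (GFQ) if this leaves the language unchanged. For Büchi automata, delayed simulation is GFQ, whereas fair simulation [8] and language inclusion are not [6].

Clemente [3] investigated where the border lies. In his *fixed-word delayed simulation*, Spoiler announces the input word before the delayed simulation game begins. He proved that this preorder is GFQ and PSPACE-complete, and that giving Duplicator several pebbles does not enlarge it. On this basis he argued that no coarser forward simulation-like preorder is GFQ.

We move the border by weakening the winning condition. A quotient which accepts a spurious word also accepts one along a lasso. Language equivalence takes care of the stem of the lasso, and from any point of its loop the remaining input is periodic. Hence the delayed condition is needed only on periodic words. The resulting *periodic delayed simulation* is GFQ and PSPACE-complete. It reduces to two states a family of arbitrarily large automata on which fixed-word simulation is the identity.

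Next we ask for the coarsest forward GFQ preorder. The usual simulations are closed under two operations: placing a state in a context, and reading a word in place of each letter. We prove that an extension of delayed simulation with these two properties is GFQ *if and only if* it is contained in periodic simulation.

We then drop the second property and classify all GFQ precongruences containing fixed-word simulation. There are continuum many maximal ones, and their intersection is periodic simulation. In particular, a coarsest forward GFQ preorder in the unrestricted sense does not exist. Maximality can nevertheless be attained in polynomial space.

Finally, we apply the lasso argument to tractable preorders. We obtain GFQ extensions of delayed simulation and of Clemente's delayed proxy simulation, as well as a *backward* delayed simulation. All proofs are given in the appendix.

**Related work.** Delayed simulation has been extended with pebbles [5], lookahead [4] and buffers [9]. Each of these gives Duplicator more information and retains the delayed condition on all words. In the account of Clemente and Mayr [4, Table 1], the coarsest forward and backward GFQ preorders are fixed-word delayed simulation and backward direct trace inclusion.

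Our ranks are a finite-graph version of the ordinal ranks of [3], which refine those of Kupferman and Vardi [11]. The reduction to ultimately periodic words and the use of transition profiles go back to Büchi [1]; see also [2, 15]. For deterministic automata, the fact that acceptance matters only on loops underlies the reductions of Schewe [14] and of Löding and Tollkötter [12].

## 2 Preliminaries

**Words.** An infinite word is *periodic* if it equals $v^\omega$ for a nonempty finite word $v$; no prefix is allowed. We write $w[i]$ for $w$ with its first $i$ letters removed. A periodic word has finitely many suffixes, all periodic. We put $t\mathbin{\dot-}i=\max(t-i,0)$.

**Automata.** A Büchi automaton $\mathcal Q=(Q,\Sigma,I,\Delta,F)$ is finite and has a total transition relation. In constructions, letters with no specified transition lead to a non-accepting sink. A path is *fair* if it visits $F$ infinitely often. The language $L(q)$ consists of the words having a fair path from $q$, and $L(\mathcal Q)=\bigcup_{q\in I}L(q)$. The set of states reached from $S$ by a word $x$ is $\Delta(S,x)$. Inclusion and universality are PSPACE-complete, already over two letters [15].

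**Games.** In a simulation game from $(q_0,s_0)$, Spoiler chooses a transition $q_i\xrightarrow{a_i}q_{i+1}$ in round $i$, and Duplicator answers with $s_i\xrightarrow{a_i}s_{i+1}$.

- The *delayed* condition requires that whenever $q_i\in F$, there is $j\ge i$ with $s_j\in F$.
- The *fair* condition requires Duplicator's path to be fair if Spoiler's is.

We write $q\sqsubseteq^{\rm de}s$ if Duplicator can ensure the delayed condition, and $q\sqsubseteq_w s$ if she can do so when the letters must spell $w$. Fixed-word delayed simulation is the preorder $\sqsubseteq^{\rm fx}=\bigcap_{w\in\Sigma^\omega}\sqsubseteq_w$. States of different automata are compared in the disjoint union.

**Quotients.** The quotient by a preorder has the classes of the induced equivalence as states. A class is initial or accepting if one of its members is, and every transition $p\xrightarrow a p'$ gives $[p]\xrightarrow a[p']$. Merging more states can only enlarge the language. Hence a preorder contained in a GFQ preorder is GFQ.

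A *lasso* of the quotient consists of a path over a word $u$ from an initial class to an accepting class $C_0$, followed by a cycle
$$C_0\xrightarrow{a_0}C_1\xrightarrow{a_1}\cdots\xrightarrow{a_{m-1}}C_m=C_0,\qquad v=a_0\cdots a_{m-1},\quad m\ge1. \tag{1}$$
The $\omega$-regular languages are closed under difference, and each nonempty one contains an ultimately periodic word [1]. An accepted ultimately periodic word is accepted along a lasso. So a preorder is GFQ as soon as $uv^\omega\in L(\mathcal Q)$ for every lasso.

## 3 Quotienting with periodic words

### 3.1 Periodic delayed simulation

As in the fixed-word game, Spoiler begins by announcing a word. Duplicator must meet the delayed condition if that word is periodic, and only the fair condition otherwise. Equivalently,
$$q\sqsubseteq^{\rm pe}s\iff L(q)\subseteq L(s)\ \text{ and }\ q\sqsubseteq_w s\text{ for all periodic }w .$$
This preorder contains $\sqsubseteq^{\rm fx}$.

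**Theorem 1.** *$\sqsubseteq^{\rm pe}$ is good for quotienting.*

**Example 1.** Let $\mathcal D_n$ have states $p_0,\dots,p_n$, with $p_0$ the only initial and the only accepting state. Its transitions are
$$p_0\xrightarrow{a,b}p_n,\qquad p_i\xrightarrow{a}p_{i-1},\qquad p_i\xrightarrow{b}p_i\qquad(1\le i\le n).$$
Every state accepts exactly the words with infinitely many $a$'s. The only rejected periodic word is $b^\omega$, on which $p_1,\dots,p_n$ never visit $F$. These states are therefore equivalent, and the $\sqsubseteq^{\rm pe}$-quotient has two states.

On $a^ib^\omega$, the path from $p_i$ is accepting at time $i$. For $j\neq i$, the path from $p_j$ is accepting neither then nor later. Thus $\sqsubseteq^{\rm fx}$ is the identity. Backward direct simulation and backward trace inclusion are also the identity, since $\mathcal D_n$ is deterministic and all its states are reachable.

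**Theorem 2.** *Deciding $\sqsubseteq^{\rm pe}$ is PSPACE-complete.*

### 3.2 Ranks

By a *graph* we mean a finite directed graph without dead ends, with a set $F$ of accepting vertices. This is the same as an automaton over one letter. Let $Z_0$ be the set of all vertices, and let $Z_{k+1}$ be the set of vertices having arbitrarily long paths to $F\cap Z_k$. These sets decrease, and a vertex lies in $Z_k$ iff one of its successors does.

For $x\in Z_k\setminus Z_{k+1}$ put $\mathrm{rk}(x)=(k,d)$, where $d\geq 0$ is least such that $x$ has no path of length $\ge d$ to $F\cap Z_k$. If $x$ lies in every $Z_k$, put $\mathrm{rk}(x)=\infty$. Ranks are ordered lexicographically, with $\infty$ on top.

**Lemma 1.**

(a) *$\mathrm{rk}(x)>(k,t)$ iff $x$ has a path of length $\ge t$ to $F\cap Z_k$.*

(b) *$\mathrm{rk}(x)=\infty$ iff $x$ has a fair path.*

(c) *Suppose that the largest rank of a successor of $x$ is $(k,d)$. Then $\mathrm{rk}(x)=(k,0)$ if $d=0$ and $x\notin F$, and $\mathrm{rk}(x)=(k,d+1)$ otherwise.*

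In particular, no accepting vertex has rank $(k,0)$. If $\mathrm{rk}(x)=(k,d)$, the largest rank of a successor of $x$ is $(k,d\mathbin{\dot-}1)$.

The next lemma is the finite-graph form of the rank characterization in [3, Appendix A.2].

**Lemma 2.** *In a graph, $x\sqsubseteq^{\rm de}y$ iff $\mathrm{rk}(x)\le\mathrm{rk}(y)$.*

**Lemma 3.** *Let $x_0,\dots,x_m=x_0$ be vertices, $m\geq1$, such that each $x_i$ with $i<m$ has a successor of rank at least $\mathrm{rk}(x_{i+1})$. Then they all have the same rank, which is $\infty$ or of the form $(k,0)$.*

Given $\mathcal Q$ and a periodic word $w$, take the graph of pairs $(p,w')$ with $p\in Q$ and $w'$ a suffix of $w$. It has an edge $(p,aw')\to(p',w')$ whenever $p\xrightarrow a p'$, and $(p,w')$ is accepting iff $p\in F$. Write $r_w(p)$ for the rank of $(p,w)$. Then
$$w\in L(p)\iff r_w(p)=\infty,\qquad\qquad q\sqsubseteq_w s\iff r_w(q)\le r_w(s).$$
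A *violation* for $(q,s)$ is a triple $(w,k,t)$, with $w$ periodic, such that
$$r_w(s)\le(k,t)<r_w(q).$$
Thus $q\sqsubseteq^{\rm pe}s$ iff $L(q)\subseteq L(s)$ and $(q,s)$ has no violation.

## 4 The border of quotienting

A *forward preorder* $\preceq$ over $\Sigma$ is a preorder on pairs $(\mathcal Q,q)$ of an automaton over $\Sigma$ and one of its states, independent of the choice of initial states. It is GFQ if its restriction to every automaton is. All forward preorders below contain $\sqsubseteq^{\rm de}$. They are therefore insensitive to renaming and to states unreachable from $q$, and we write just $q$ for $(\mathcal Q,q)$.

A *context* $C$ is an automaton with a distinguished root and one additional state, the *hole*, which has no outgoing transitions. By $C[q]$ we denote the root after the transitions into the hole have been redirected to $q$, in a disjoint copy of the automaton of $q$. A forward preorder is a *precongruence* if $q\preceq s$ implies $C[q]\preceq C[s]$.

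### 4.1 Closure under inverse morphisms

Let $h:\Gamma\to\Sigma^+$. The automaton $h^{-1}(\mathcal Q)$ over $\Gamma$ has states $Q\times\{0,1\}$ and accepting states $Q\times\{1\}$. Each path of $\mathcal Q$ from $p$ to $p'$ over $h(c)$ gives transitions $(p,b)\xrightarrow c(p',b')$ for both values of $b$. Here $b'=1$ iff the path visits $F$ after its starting point. We put $h^{-1}(q)=(q,1)$ if $q\in F$, and $h^{-1}(q)=(q,0)$ otherwise.

A family of precongruences, one for each finite alphabet, is *uniform* if $q\preceq s$ always implies $h^{-1}(q)\preceq h^{-1}(s)$. Delayed, fair and fixed-word simulation are uniform, and so is language inclusion.

**Theorem 3.** *$\sqsubseteq^{\rm pe}$ is uniform. A uniform family containing $\sqsubseteq^{\rm de}$ is GFQ if and only if it is contained in $\sqsubseteq^{\rm pe}$.*

The proof uses a context and a morphism to move any violation to a one-letter alphabet, where it produces an accepting self-loop in a quotient.

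### 4.2 Maximal precongruences

Now fix $\Sigma$ with $|\Sigma|\ge2$, and drop closure under morphisms. It then suffices to compare ranks at $t=0$ and once per period, at a position that can be chosen freely.

A *marking* is a set $M$ of pairs $(k,w)$, with $k\in\mathbb N$ and $w$ periodic, such that for every $k$, every periodic word has a suffix $w'$ with $(k,w')\in M$. A marking is minimal iff this suffix is always unique. Call $(k,t)$ a *checkpoint* of $w$ if $t=0$ or $(k,w[t])\in M$.

We write $q\sqsubseteq_M s$ if $L(q)\subseteq L(s)$ and, for every periodic $w$ and every checkpoint $(k,t)$ of $w$,
$$r_w(q)>(k,t)\implies r_w(s)>(k,t).$$
This is a preorder containing $\sqsubseteq^{\rm pe}$.

**Theorem 4.** *Every $\sqsubseteq_M$ is a GFQ precongruence. A precongruence containing $\sqsubseteq^{\rm fx}$ is GFQ if and only if it is contained in some $\sqsubseteq_M$.*

**Corollary 1.** *The map $M\mapsto{\sqsubseteq_M}$ is a bijection from the minimal markings to the maximal GFQ precongruences containing $\sqsubseteq^{\rm fx}$. There are continuum many of these, and their intersection is $\sqsubseteq^{\rm pe}$. No forward GFQ preorder contains two of them. In particular, there is no coarsest forward GFQ preorder.*

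All but countably many of these maximal precongruences are undecidable. One of them, however, has the same complexity as fixed-word simulation.

**Theorem 5.** *There is an explicit minimal marking $M^*$ for which deciding $\sqsubseteq_{M^*}$ is PSPACE-complete. Thus $\sqsubseteq_{M^*}$ is a PSPACE-complete GFQ precongruence containing $\sqsubseteq^{\rm fx}$, and no strictly coarser precongruence is GFQ.*

## 5 Polynomial-time preorders

### 5.1 Forward and proxy simulations

Let $K\subseteq\Sigma^\omega$ contain all periodic words and be given by a deterministic Büchi automaton. *$K$-delayed simulation* $\sqsubseteq^K$ is defined by the ordinary simulation game, with no word announced. Duplicator must meet the delayed condition if the word played belongs to $K$, and the fair condition otherwise.

**Theorem 6.** *$\sqsubseteq^K$ is a polynomial-time GFQ preorder, and ${\sqsubseteq^{\rm de}}\subseteq{\sqsubseteq^K}\subseteq{\sqsubseteq^{\rm pe}}$.*

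For instance, let $K_a$ consist of the words in which $a$ occurs never or infinitely often. Then $\sqsubseteq^{K_a}$ already reduces $\mathcal D_n$ to two states.

Proxies can be added. Let $R$ be backward direct simulation [16]. This is the largest relation such that $p\,R\,s$ implies that $s$ is initial if $p$ is, that $s$ is accepting if $p$ is, and that each $p'\xrightarrow a p$ is matched by some $s'\xrightarrow a s$ with $p'\,R\,s'$.

The automaton $\mathcal Q^R$ has states $Q\times\{0,1\}$ and accepting states $Q\times\{1\}$. Whenever $p\,R\,\hat p\xrightarrow a p'$, it has transitions $(p,b)\xrightarrow a(p',b')$, where $b'=1$ iff $\hat p\in F$. The delayed proxy simulation of [3] relates $q$ to $s$ exactly when $(q,0)\sqsubseteq^{\rm de}(s,0)$ in $\mathcal Q^R$. We define $q\sqsubseteq^K_{\rm xy}s$ by $(q,0)\sqsubseteq^K(s,0)$.

**Theorem 7.** *$\sqsubseteq^K_{\rm xy}$ is a polynomial-time GFQ preorder containing delayed proxy simulation.*

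On $\mathcal D_n$, both $R$ and delayed proxy simulation are the identity, while $\sqsubseteq^{K_a}_{\rm xy}$ leaves two states.

### 5.2 Backward delayed simulation

Let both players traverse transitions backwards, with matching letters. A player who cannot move loses. Duplicator also loses as soon as Spoiler's state is initial and hers is not. An infinite play is judged by the delayed condition, in the order in which the rounds are played. If Duplicator wins from $(q,s)$, we write $q\sqsubseteq^{\rm de}_{\rm bw}s$.

**Theorem 8.** *$\sqsubseteq^{\rm de}_{\rm bw}$ is a polynomial-time GFQ preorder containing backward direct simulation.*

**Example 2.** Backward direct trace inclusion [4] asks that each initial path to $q$ be matched by an initial path to $s$ over the same word, accepting wherever the first one is.

Take a complete binary tree of depth $n\geq 1$ with an initial, accepting root. Each inner node has $a$-transitions to one accepting and one non-accepting child, and each leaf has a $b$-transition to the root. Including the sink, there are $2^{n+1}$ states.

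Different nodes of the same depth have different acceptance patterns on their branches, so backward direct trace inclusion merges nothing. Backward delayed simulation merges each level, because both players reach the accepting root together. This leaves $n+2$ states.

## 6 Conclusions and Future Work

Sound quotienting needs the delayed condition only on periodic words. Theorems 3 and 4 give the exact border for uniform extensions of delayed simulation and for precongruences extending fixed-word simulation. They do not classify preorders outside these two classes, such as backward or mixed ones. The preorders of Section 5 have not yet been evaluated experimentally.

## A Proofs for Section 3

### A.1 Ranks

**Proof of Lemma 1.** (a) If $x\in Z_{k+1}$, both sides hold. If $x\notin Z_k$, both fail, since $Z_k$ is closed under predecessors. The remaining case is the definition.

(b) By induction on $k$, a fair path lies within every $Z_k$. Conversely, the sequence stabilizes at some $Z_k=Z_{k+1}$. Each vertex of this set has a nonempty path to $F\cap Z_k$, and concatenating such paths gives a fair path.

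(c) We have $x\in Z_k\setminus Z_{k+1}$. If $d\ge1$, the longest path from $x$ to $F\cap Z_k$ has length $d$. If $d=0$, the only possible such path has length $0$, and it exists iff $x\in F$. ∎

**Proof of Lemma 2.** We first show by induction on $k$ that $x\sqsubseteq^{\rm de}y$ and $x\in Z_k$ imply $y\in Z_k$. This is trivial for $k=0$. Assume it for $k$, and let $x\sqsubseteq^{\rm de}y$ with $\mathrm{rk}(x)>(k,t)$.

Spoiler follows a path of length $\ge t$ to $F\cap Z_k$, and then stays in $Z_k$ forever. A winning strategy of Duplicator keeps all positions in $\sqsubseteq^{\rm de}$, so her path stays in $Z_k$ too. It visits $F$ at some time $\ge t$. Hence
$$\mathrm{rk}(x)>(k,t)\implies\mathrm{rk}(y)>(k,t).$$
Letting $t$ grow gives the induction step. The implication then holds for all $(k,t)$, which means $\mathrm{rk}(x)\le\mathrm{rk}(y)$.

Conversely, let $\mathrm{rk}(x)\le\mathrm{rk}(y)$. If $\mathrm{rk}(y)=\infty$, Duplicator follows a fair path. Otherwise she plays in finite phases, each of which restores the inequality and leaves no visit to $F$ unanswered.

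- If $x\notin F$, she moves to a successor of largest rank. Lemma 1(c) shows that the inequality is preserved.
- If $x\in F$, then $\mathrm{rk}(x)=(k,d)$ with $d\ge1$. By Lemma 1(a), $y$ has a path of some length $t\ge d-1$ to $F\cap Z_k$. She follows it, which answers all of Spoiler's visits up to time $t$, and then takes one more step inside $Z_k$. After these $t+1\ge d$ steps, Spoiler's rank is at most $(k,0)$ and hers is at least $(k,0)$. ∎

**Proof of Lemma 3.** Ranks do not increase along edges, so $\mathrm{rk}(x_0)\ge\dots\ge\mathrm{rk}(x_m)=\mathrm{rk}(x_0)$. A rank $(k,d)$ with $d\ge1$ would make the following inequality strict. ∎

### A.2 Proof of Theorem 1

Take a lasso (1) and let $w=v^\omega$. Each $w[i]$ is periodic, so $r_{w[i]}$ is constant on $C_i$. Each transition of the cycle comes from a transition between members of $C_i$ and $C_{i+1}$. By Lemma 3, the value of $r_w$ on $C_0$ is $\infty$ or of the form $(k,0)$. Since $C_0$ contains an accepting state, it is $\infty$. So all members of $C_0$ accept $w$.

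If $C\xrightarrow a C'$ and all members of $C'$ accept a word $w'$, then some member of $C$ accepts $aw'$. By language equivalence, all members do. Going backwards along the stem, we obtain $uw\in L(\mathcal Q)$. ∎

### A.3 Proof of Theorem 2

For $v\in\Sigma^+$, let $h$ map a single letter to $v$, and write $\mathcal Q^v=h^{-1}(\mathcal Q)$ and $p^v=h^{-1}(p)$.

**Lemma 4.** *Let $w=v^\omega$ and $m=|v|$. For all $k,j\ge0$,*
$$r_w(p)>(k,jm+1)\iff\mathrm{rk}(p^v)>(k,j+1),$$
$$r_w(p)>(k,0)\iff\mathrm{rk}(p^v)>(k,0).$$

*Proof.* We show by induction on $k$ that, for both $b$, we have $(p,b)\in Z_k$ in $\mathcal Q^v$ iff $(p,w)\in Z_k$. The case $k=0$ is trivial. Assume the claim for $k$.

A path of length $\ge jm+1$ from $(p,w)$ to $F\cap Z_k$ can be prolonged inside $Z_k$ to the end of the current block of $m$ letters. It then gives a path of length $\ge j+1$ from $(p,b)$ to an accepting vertex of $Z_k$.

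Conversely, expand such a path of $\mathcal Q^v$. Its last block contains an accepting vertex at a time $\ge jm+1$. That vertex is in $Z_k$, by closure under predecessors.

This proves the first equivalence and, letting $j$ grow, the induction step. The second equivalence follows from the case $j=0$ by also allowing paths of length $0$. ∎

The *profile* of a finite word $x$ is the set of triples $(p,b,p')$ arising from paths over $x$ from $p$ to $p'$, where $b=1$ iff the path visits $F$ after its starting point. Profiles have polynomial size and form a finite monoid, whose product is computable in polynomial time. Put
$$Y_k(v)=\{p\mid r_{v^\omega}(p)>(k,0)\}.$$
The profile of $v$ determines $\mathcal Q^v$. By Lemma 4, $Y_k(v)$ can therefore be computed from this profile in polynomial time, and it is constant for $k\ge2|Q|$.

Let $w$ be periodic and $w[t]=v^\omega$. The prefix of $w$ of length $t$ is $zv^j$ for some $j\geq 0$ and some factorization $v=yz$ with $y$ nonempty. Conversely, all such $y,z,j$ arise from a periodic word, namely $(zy)^\omega$. By Lemma 1(a), $(w,k,t)$ is a violation for $(q,s)$ iff
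$$\Delta(q,zv^j)\cap Y_k(v)\ne\emptyset\qquad\text{and}\qquad\Delta(s,zv^j)\cap Y_k(v)=\emptyset. \tag{2}$$

This condition depends only on $j$, $k$ and the profiles $P,P'$ of $y,z$. Without changing $y$ and $z$, we may assume $k\le2|Q|$. We may also assume $j<4^{|Q|}$, because the pair $(\Delta(q,zv^j),\Delta(s,zv^j))$ determines the next such pair.

Call a tuple $(P,P',j,k)$ within these bounds a *violating type* if some $y\neq\varepsilon$ and $z$ realize the two profiles and (2) holds. Realizability is checked in polynomial space by guessing words letter by letter and applying Savitch's theorem [13]. Condition (2) is checked by iterating $j$ times. So all violating types can be enumerated in polynomial space. Together with a language inclusion test, this decides $\sqsubseteq^{\rm pe}$.

For hardness we use the reduction of [3]. Let $\top$ be an accepting state with a loop on every letter. For any preorder $\preceq$ between $\sqsubseteq^{\rm fx}$ and language inclusion, $\top\preceq s$ holds iff $L(s)=\Sigma^\omega$. ∎

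## B Proofs for Section 4

**Lemma 5.** *If $|\Sigma|\ge2$, a GFQ precongruence $\preceq$ containing $\sqsubseteq^{\rm de}$ is contained in language inclusion.*

*Proof.* Let $q\preceq s$, and let $a\ne b$ be letters. Let the root of $C$ have $a$-transitions to the hole and to a copy of $s$. Then $C[s]\sqsubseteq^{\rm de}C[q]\preceq C[s]$.

Add a new state, the only initial one, with an $a$-transition to $C[s]$ and a $b$-transition to $C[q]$. If $w\in L(q)\setminus L(s)$, this automaton rejects $aaw$ and its quotient accepts it. ∎

### B.1 Proof of Theorem 3

*Uniformity.* Both operations preserve language inclusion; for morphisms, $L(h^{-1}(q))=h^{-1}(L(q))$.

In a context, Duplicator copies Spoiler until the hole is entered. The remaining word is periodic if the whole word is, so she can then use her strategy for $(q,s)$.

For a morphism, $h(w)$ is periodic if $w$ is. Duplicator expands each move of Spoiler into a path, answers it with her strategy for $h(w)$, and contracts the answer. A visit to $F$ is answered in the same block or a later one. These arguments also apply to the other preorders listed in Section 4.1.

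A family contained in $\sqsubseteq^{\rm pe}$ is GFQ by Theorem 1. For the converse, let $\preceq$ be uniform and GFQ, let it contain $\sqsubseteq^{\rm de}$, and let $q\preceq s$.

*One letter.* Suppose $\mathrm{rk}(s)=(k,d)<\mathrm{rk}(q)$. Add an accepting state $y$ whose only successor is $s$, and make $y$ the only initial state. Then $\mathrm{rk}(y)=(k,d+1)$, and Lemma 2 gives
$$y\sqsubseteq^{\rm de}q\preceq s\sqsubseteq^{\rm de}y .$$
The automaton has empty language. Its quotient merges $y$ with $s$, and so has an initial accepting state with a self-loop. This is a contradiction. Hence $\mathrm{rk}(q)\le\mathrm{rk}(s)$, which over one letter means $q\sqsubseteq^{\rm pe}s$.

*Several letters.* By Lemma 5, it remains to exclude a violation $(w,k,t)$. Let $w$ have a period of length $m$. Choose a nonempty word $x$ such that $xw=v^\omega$ with $|v|=m$, and $|x|+t=jm+1$ for some $j\geq0$.

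Let $C$ be a chain reading $x$ from the root to the hole. By Lemma 1(a),
$$r_{xw}(C[s])\le(k,jm+1)<r_{xw}(C[q]).$$
Lemma 4 gives $\mathrm{rk}(C[s]^v)\le(k,j+1)<\mathrm{rk}(C[q]^v)$. But $C[q]^v\preceq C[s]^v$ by uniformity, which contradicts the one-letter case. ∎

### B.2 Proof of Theorem 4

We use two properties of checkpoints. For each $k$, a periodic word $w$ has checkpoints $(k,t)$ with $t$ arbitrarily large. If $(k,t)$ is a checkpoint of $w$, then $(k,t\mathbin{\dot-}i)$ is a checkpoint of $w[i]$.

**$\sqsubseteq_M$ is GFQ.** Take a lasso (1), let $w=v^\omega$, and let $f\in C_0\cap F$. As in A.2, it suffices to show $r_w(f)=\infty$. Otherwise $r_w(f)=(k,d)$ with $d\ge1$. Choose a checkpoint $(k,t)$ of $w$ with $t\ge d$. We claim that for all $i\ge0$,
$$r_{w[i]}(p)\le(k,t\mathbin{\dot-}i)\qquad\text{for all }p\in C_{i\bmod m}.$$

Since the bound is a checkpoint, it holds for all members of a class once it holds for one. For $i=0$ it holds for $f$. In the induction step it holds for the target of a transition inducing the next edge of the cycle, by Lemma 1(c).

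Taking for $i$ a multiple of $m$ with $i\geq t$ gives $r_w(f)\le(k,0)$, a contradiction.

**$\sqsubseteq_M$ is a precongruence.** Let $q\sqsubseteq_M s$. Contexts preserve language inclusion. Consider the following statements, for all states $c$ of $C$ other than the hole and all periodic $w$.

- $(A_k)$: If $(c,w)\in Z_k$ in $C[q]$, then the same holds in $C[s]$.
- $(B_k)$: If $(k,t)$ is a checkpoint of $w$ and $r_w(c)>(k,t)$ in $C[q]$, then the same holds in $C[s]$.

Statement $(A_0)$ is trivial, and $(B_k)$ implies $(A_{k+1})$ because checkpoints are unbounded.

To derive $(B_k)$ from $(A_k)$, take a path of length $\ge t$ from $(c,w)$ to $F\cap Z_k$ in $C[q]$. If it stays in $C$, then by $(A_k)$ the same path works in $C[s]$. Otherwise it enters $q$ at some time $i$, and $r_{w[i]}(q)>(k,t\mathbin{\dot-}i)$. This bound is a checkpoint, so $r_{w[i]}(s)>(k,t\mathbin{\dot-}i)$. The first $i$ steps, followed by a witnessing path from $s$, give the required path in $C[s]$.

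Applying $(B_k)$ to the root, for all $k$, yields $C[q]\sqsubseteq_M C[s]$. This proves the first assertion of the theorem, and with it the "if" direction.

**Test states.** On $\mathbb N\times\mathbb N$, draw the edges
$$(k,d+1)\to(k,d),\qquad(k,0)\to(k,0),\qquad(k+1,0)\to(k,1),$$
and let $(k,d)$ be accepting iff $d\ge1$. Each vertex reaches finitely many others.

By induction, vertex $\alpha$ has rank $\alpha$. This is clear for $(0,0)$, and for $d\ge1$ it follows from Lemma 1(c). The vertex $(k+1,0)$ has arbitrarily long paths to $(k,1)\in F\cap Z_k$, and it reaches no accepting vertex of $Z_{k+1}$.

For a periodic word $w$ with first letter $a$, define a state $X(w,\alpha)$, accepting iff $\alpha$ is. It has an $a$-transition to $X(w[1],\beta)$ for each edge $\alpha\to\beta$, and all other letters lead to $\top$. This state accepts every word except $w$, and its rank on $w$ is $\alpha$.

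Duplicator wins the fixed-word game on any word that her state accepts. With Lemma 2 this gives
$$\begin{aligned}r_w(p)\le\alpha&\implies p\sqsubseteq^{\rm fx}X(w,\alpha),\\ r_w(p)\ge\alpha\text{ and }L(p)\supseteq\Sigma^\omega\setminus\{w\}&\implies X(w,\alpha)\sqsubseteq^{\rm fx}p.\end{aligned} \tag{3}$$

**The "only if" direction.** Let $\preceq$ be a GFQ precongruence containing $\sqsubseteq^{\rm fx}$, with induced equivalence $\approx$. By Lemma 5, it implies language inclusion.

Suppose that a pair $q\preceq s$ has a violation $(w,k,t)$. Let $a$ be the letter for which $aw$ is periodic. Let the root of $C$ have $a$-transitions to the hole and to $X(w,(0,0))$, and let all other letters lead to $\top$. Then $C[q]$ accepts every word other than $aw$. We use this context twice.

*First, $t=0$ is impossible.* Suppose $t=0$, and make the root non-accepting. By Lemma 1, $r_{aw}(C[s])\le(k,0)$ and $r_{aw}(C[q])\ge(k,1)$. By (3),
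$$X(aw,(k,1))\preceq C[q]\preceq C[s]\preceq X(aw,(k,0))\preceq X(aw,(k,1)).$$
The state $X(aw,(k,1))$ is accepting, and $X(aw,(k,0))$ lies on a cycle reading a period of $aw$. With these two as initial states, the automaton rejects $aw$ and its quotient accepts it.

*Second, a violation forces an equivalence.* Make the root accepting. Then $r_{aw}(C[s])\le(k,t+1)$ and $r_{aw}(C[q])\ge(k,t+2)$. The same use of (3) gives
$$X(aw,(k,t+2))\approx X(aw,(k,t+1)).$$
This pair itself has the violation $(aw,k,t+1)$, so the step can be repeated. For every $T>t$ we obtain
$$X(w',(k,T+1))\approx X(w',(k,T)), \tag{4}$$
where $w'$ is the unique periodic word with $w'[T]=w[t]$.

Call $(k,w[t])$ *crossed* whenever $(w,k,t)$ is a violation for some pair in $\preceq$. Let $M$ be the set of pairs that are not crossed. We show that $M$ is a marking.

Otherwise there are $k$ and a periodic word $w$, with a period of length $m$, such that $(k,w')$ is crossed for every suffix $w'$ of $w$. There are finitely many suffixes, so for a large enough $T$, (4) holds for all suffixes $w'$ of $w$ at once.

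Take the automaton generated by the initial states $X(w,(k,d))$ with $d\le T+m$. It rejects $w$. For every $i$ it contains the transition from $X(w[i],(k,T+1))$ to $X(w[i+1],(k,T))$. By (4), these transitions form an accepting run over $w$ in the quotient, a contradiction.

Thus $M$ is a marking. No pair in $\preceq$ has a violation at a checkpoint, so ${\preceq}\subseteq{\sqsubseteq_M}$. ∎

### B.3 Proof of Corollary 1

If $M'\subseteq M$, then ${\sqsubseteq_M}\subseteq{\sqsubseteq_{M'}}$. Conversely, let $(k,w)\in M'\setminus M$, and let $w$ have a period of length $m$. The states $X(w,(k,m+1))$ and $X(w,(k,m))$ have the same language, and their only violation is $(w,k,m)$. This pair therefore belongs to $\sqsubseteq_M$ and not to $\sqsubseteq_{M'}$.

Every marking contains a minimal one, so the bijection follows from Theorem 4.

A minimal marking consists of countably many independent finite choices, infinitely many of which are nontrivial. Hence there are continuum many. Each pair $(k,w)$ belongs to some minimal marking, so the intersection excludes all violations and equals $\sqsubseteq^{\rm pe}$.

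A GFQ preorder containing two distinct maximal precongruences would contain the transitive closure of their union. That closure would be a strictly larger GFQ precongruence, which is impossible. ∎

### B.4 Proof of Theorem 5

**The marking.** Identify $\Sigma$ with the digits in base $\sigma=|\Sigma|$. For distinct words $x_1,x_2$ of the same length $n$, let $N=\sigma^{2n}+\mathrm{val}(x_1x_2)$, where $\mathrm{val}$ denotes the numerical value. Call $x_1^Nx_2$ a *special* word.

Its length $n(N+1)$ lies in the interval $(n\sigma^{2n},2n\sigma^{2n}]$, and these intervals are disjoint. So the length determines $n$, $N$, $x_1$ and $x_2$.

Special words are primitive, that is, they are not proper powers. To see this we use the theorem of Fine and Wilf [7]: a word of length at least $n+\ell$ with periods $n$ and $\ell$ has period $\gcd(n,\ell)$.

Suppose $x_1^Nx_2$ is a proper power of a word of length $\ell$. As $N\ge4$, we have $\ell\le n(N+1)/2\le n(N-1)$. So $x_1^N$ has period $\gcd(n,\ell)$. Then so does its prefix of length $\ell$, and hence so does the whole word. This forces $x_1=x_2$, a contradiction.

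It follows that a periodic word has at most one suffix of the form $u^\omega$ with $u$ special. *Mark* that suffix if it exists, and otherwise mark the lexicographically least suffix. Then
$$M^*=\{(k,w)\mid k\in\mathbb N,\ w\text{ is marked}\}$$
is a minimal marking.

Given $v$, one can decide in logarithmic space whether $v^\omega$ is marked. One finds the primitive root of $v$, tests which of its rotations are special, and compares the rotations. The words $x_1,x_2$ in this test have logarithmic length.

**The algorithm.** Hardness was shown in A.3. Language inclusion is decidable in polynomial space. So is the existence of a violation with $t=0$, which is (2) with $z=\varepsilon$ and $j=0$. Since $M^*$ does not depend on $k$, it remains to decide whether some violating type has a realization $y,z$ with $(yz)^\omega$ marked.

Fix a violating type $(P,P',j,k)$. Let $y_0\neq\varepsilon$ and $z_0$ be the length-lexicographically least words with profiles $P$ and $P'$, and put $v_0=y_0z_0$. These words have at most exponential length. Any given letter of them can be computed in polynomial space, by generating them from left to right with reachability tests in the monoid of profiles. We test two conditions:

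1. The word $v_0^\omega$ is marked.
2. Some realization $y,z$ satisfies $(yz)^\omega\ne v_0^\omega$.

For the first, run the logarithmic-space test on $v_0$, recomputing letters on demand. The second says that $yz$ is not a power of the primitive root $\rho$ of $v_0$. To test it, guess $y$ and $z$ letter by letter, keeping their profiles, the position modulo $|\rho|$, and a mismatch bit. Both tests take polynomial space.

If some realization is marked, then one of the two conditions holds. Conversely, the first condition directly gives a violation at a checkpoint.

Suppose the second condition holds, and put $v=yz$. The words $v$ and $v_0$ have the same profile. Choose $e>j$ such that the profile of $v^e$ is idempotent, and set
$$x_1=v_0^{\,e|v|},\qquad x_2=v^{\,e|v_0|}.$$
These words are distinct and equally long, and both have that idempotent profile. Their special word $u=x_1^Nx_2$ has it too. Hence $Y_k(u)=Y_k(v^e)=Y_k(v)$.

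Since $e>j$, the word $zv^j$ is a suffix of $u$. So $w=zv^ju^\omega$ is periodic. By (2) and Lemma 1(a), $(w,k,|zv^j|)$ is a violation. It occurs at a checkpoint, because $u^\omega$ is marked.

Applying the two tests to all violating types therefore completes the decision procedure. Maximality follows from Corollary 1. ∎

## C Proofs for Section 5

**Proof of Theorem 6.** On each word, the winning condition is a reflexive and transitive relation between paths. Copying and composing strategies shows that $\sqsubseteq^K$ is a preorder. The two inclusions hold because the delayed condition implies the fair one and $K$ contains the periodic words. Theorem 1 then shows that $\sqsubseteq^K$ is GFQ.

To compute it, add to the positions of the game the state of the automaton for $K$. Add also the obligation bit of [6], which is $1$ while a visit of Spoiler to $F$ is unanswered. Give a position

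- priority $2$ if the bit is $0$;
- priority $1$ if the bit is $1$ and Spoiler's state or the state for $K$ is accepting;
- priority $0$ otherwise.

The largest priority seen infinitely often is even iff either the delayed condition holds, or the word is outside $K$ and Spoiler's path is not fair. This is exactly the winning condition. Parity games with three priorities are solvable in polynomial time [6]. ∎

**Proof of Theorem 7.** Only the GFQ property remains to be shown. Take a lasso (1) and let $w=v^\omega$. By Theorem 6, the states $(p,0)$ with $p\in C_i$ share their rank on $w[i]$ in $\mathcal Q^R$.

A transition $p\xrightarrow{a_i}p'$ of $\mathcal Q$ gives a transition $(p,0)\xrightarrow{a_i}(p',b)$ for some $b$. The states $(p',0)$ and $(p',1)$ have the same successors. So they have the same language, and by Lemma 1 the rank of $(p',b)$ is at least that of $(p',0)$. Lemma 3 therefore applies.

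For $f\in C_0\cap F$, all successors of $(f,0)$ are accepting, so its rank is not of the form $(k,0)$. It is thus $\infty$. Going back along the stem as in A.2, we find $q_0\in I$ such that $(q_0,0)$ accepts $uw$. In other words, there is a sequence
$$q_0\,R\,\hat q_0\to q_1\,R\,\hat q_1\to q_2\cdots$$
over $uw$ with $\hat q_i\in F$ for infinitely many $i$.

For every $n$, there is an initial path of $\mathcal Q$ to $q_n$, over the first $n$ letters, which is accepting at each time $i<n$ with $\hat q_i\in F$. Indeed, backward direct simulation turns such a path to $q_n$ into one to $\hat q_n$, which we then extend to $q_{n+1}$. König's lemma now gives a fair initial path over $uw$. ∎

**Proof of Theorem 8.** Strategies can be copied and composed, so the relation is a preorder. It contains backward direct simulation by definition. With an obligation bit, its game becomes a Büchi game of polynomial size.

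Suppose $q\sqsubseteq^{\rm de}_{\rm bw}s$ and $q\in\Delta(I,x)$. Spoiler can walk back over $x$ to an initial state, so $s\in\Delta(I,x)$. By induction on $x$, every class reached in the quotient by $x$ is therefore contained in $\Delta(I,x)$.

Take a lasso (1). The sequence of sets $\Delta(I,uv^j)$ is ultimately periodic. After unrolling the lasso we may assume $\Delta(I,uv)=\Delta(I,u)$. Put $S_i=\Delta(I,ua_0\cdots a_{i-1})$, so that $S_m=S_0$ and $C_i\subseteq S_i$.

Let $H$ have vertices $(p,i)$ with $p\in S_i$ and $i$ taken modulo $m$, accepting iff $p\in F$. It has an edge $(p',i+1)\to(p,i)$ whenever $p\in S_i$ and $p\xrightarrow{a_i}p'$. Since $S_{i+1}=\Delta(S_i,a_i)$, this graph has no dead ends.

As long as Spoiler moves in $H$, a winning backward strategy keeps Duplicator in $H$. This is because all positions stay in $\sqsubseteq^{\rm de}_{\rm bw}$ and each $S_i$ is upward closed. By Lemma 2, the vertices $(p,i)$ with $p\in C_i$ thus have a common rank in $H$.

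Apply Lemma 3 to the cycle (1) in reverse order. As $C_0$ contains an accepting state, the common rank is $\infty$. Hence $H$ has a cycle through an accepting vertex, and this cycle passes through some $(p,0)$. Reversed, it is a cycle of $\mathcal Q$ at $p\in\Delta(I,u)$ which reads a power of $v$ and visits $F$. Therefore $uv^\omega\in L(\mathcal Q)$. ∎
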